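\documentclass{article}
\usepackage{a4,amsmath,amssymb}

\newcommand{\until}{\mathbin{\mathcal U}}
\newcommand{\since}{\mathbin{\mathcal S}}
\newcommand{\after}{\mathord{\boxplus}}
\newcommand{\before}{\mathord{\boxminus}}
\newcommand{\ltrue}{\mathbf{true}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\Real}{\mathbb R}
\newcommand{\Nat}{\mathbb N}
\newcommand{\covM}{\mathrm{cov}(\mathcal M)}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\PC}{\mathcal C}
\newcommand{\sysB}{\mathsf B}
\newcommand{\sysD}{\mathsf D}
\newcommand{\tick}{\mathit{tick}}
\newenvironment{proof}{\par\noindent{\bf Proof }}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

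\title{Monodic Temporal Logic over the Reals\\ with Countable Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study monodic first-order temporal logic when time is the real line and
the domain of individuals is countable. Hodkinson, Wolter and Zakharyaschev
asked in 2000 whether their decidability results extend to this setting, in
which validity depends on the Baire category theorem. We show that they do.
We give a normal form whose clauses refer only to the immediate
neighbourhood of a moment, and a loop rule whose side conditions capture
Baire category exactly. The resulting procedure needs exponential space,
apart from a classical satisfiability test. Finally, we show that the logic
is the same for all infinite bounds on the domain below $\covM$, that it
changes at $\covM$, and that a second loop rule deals with bounds from the
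dominating number up to, but excluding, the continuum.
\end{abstract}

\section{Introduction}

First-order temporal logic describes collections of objects whose properties
change over time. In its full form it is too strong for automated reasoning:
over the natural numbers or the reals, its valid formulae cannot be
recursively enumerated. Hodkinson, Wolter and Zakharyaschev~\cite{HWZ00}
found a restriction that avoids this in many cases. A formula is {\em
monodic\/} if each subformula that begins with a temporal operator has at
most one free variable. They showed that the monodic extensions of several
decidable classical fragments are decidable over the natural numbers, the
integers, the rationals and the class of all linear orders.

Over the reals, their result covers only finite domains, and the same is
true of the later complexity analysis in~\cite{Hod06}. Among the open
problems of~\cite{HWZ00} is whether decidability holds over the reals with
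{\em countable\/} domains. This is the natural semantics when time is
continuous but objects are named by strings or integers, as in a database.
To our knowledge, it has not been shown that the valid formulae are even
recursively enumerable in the one-variable case.

Countability is a real constraint here, since the L\"owenheim--Skolem
theorem fails~\cite{HWZ00}. For example, countably many individuals cannot
keep a machine busy at every moment if each of them is busy only on a
nowhere dense set of moments. This is Baire's theorem. Further, a formula
may force one individual to mark out a Cantor set of moments. Baire's
theorem then applies within that set, and constrains all the other
individuals, who may in turn need Cantor sets of their own. A decision
procedure has to account for all such interactions.

Our approach takes its use of renaming from the clausal temporal resolution method
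of Fisher, Dixon and Peim~\cite{FDP01}. There, renaming reduces a
propositional formula to clauses that link each moment with the next. The
one non-local phenomenon, induction, is confined to a rule about {\em
loops}, which are finite sets of merged clauses that support one another and
are recognised by finite side conditions. We make a similar division of
labour over the reals. Our clauses link a moment with its immediate
neighbourhood, and our loops are finite sets of patterns, describing perfect
sets of moments, that support one another. We obtain the following results.
\begin{enumerate}
\item Monodic satisfiability over $\Real$ with countable domains is
 decidable in exponential space, given a classical satisfiability test. The
 one-variable, monadic and two-variable monodic fragments are {\sc
 ExpSpace}-complete, and the guarded monodic fragment is decidable. The
 valid sentences of the whole monodic fragment are recursively enumerable.
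\item Allowing domains of size $\kappa$ makes no new monodic sentence
 satisfiable if, and only if, $\kappa$ is less than $\covM$, the least
 number of nowhere dense sets that cover $\Real$.
\item All bounds $\kappa$ with $\dd\leqslant\kappa<2^{\aleph_0}$, where
 $\dd$ is the dominating number, give one further logic, for which the same
 decidability and complexity results hold.
\end{enumerate}
All proofs are in ZFC. We do not settle the range
$\covM\leqslant\kappa<\dd$, which may be empty, and we do not consider
bounds of size continuum or more.

The logic is defined in \S\ref{sec.logic} and the normal form in
\S\ref{sec.nf}. We present the rules in \S\ref{sec.rules} and illustrate
them in \S\ref{sec.eg}. Their correctness is proved in \S\ref{sec.correct},
and the complexity bounds in \S\ref{sec.complex}. Earlier work is compared
with ours in \S\ref{sec.related}, and \S\ref{sec.summary} concludes.

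\section{Monodic Temporal Logic}
\label{sec.logic}

\subsection{Syntax}
Formulae are built from predicate symbols of any arity, variables and
constants, using $\ltrue$, the Boolean connectives, the quantifiers, and the
binary operators $\until$ ({\em until\/}) and $\since$ ({\em since\/}). As
in~\cite{HWZ00}, there are no function symbols and there is no equality. A
{\em temporal\/} subformula is one of the form $\psi\until\chi$ or
$\psi\since\chi$. Thus a formula is monodic if each of its temporal
subformulae has at most one free variable.

\subsection{Semantics}
A model over an interval of $\Real$ consists of a non-empty domain $D$, an
element of $D$ for each constant, and an interpretation of the predicate
symbols in $D$ for each moment. Under a given assignment, $\psi\until\chi$
holds at $t$ if there is a moment $s>t$ such that $\chi$ holds at $s$ and
$\psi$ holds throughout $(t,s)$. The operator $\since$ is its mirror image.
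We write
\[
\after\psi=\psi\until\ltrue, \qquad \before\psi=\psi\since\ltrue,
\]
which say that $\psi$ holds throughout some interval just after, or just
before, the present. We also use the definable operators $\Box$ ({\em at all
later moments\/}), $\blacksquare$ ({\em at all earlier moments\/}) and
$\Box^*$ ({\em at all moments\/}).

Throughout, $\kappa$ is an infinite cardinal. A sentence is {\em
$\kappa$-satisfiable\/} if it holds at some moment of a model over $\Real$
with $|D|\leqslant\kappa$. The countable case is $\kappa=\aleph_0$.

\subsection{Some Cardinals}
\label{sec.card}
Let $\cc=2^{\aleph_0}$. The cardinal $\covM$ was defined above, and $\dd$ is
the least number of compact sets whose union is the set of irrationals. By a
{\em perfect set\/} we mean a non-empty compact subset of $\Real$ with no
isolated points. We use the following standard facts~\cite{Bla10}.
\begin{itemize}
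\item $\aleph_0<\covM\leqslant\dd\leqslant\cc$.
\item A perfect set has size $\cc$, and is not the union of fewer than
 $\covM$ sets that are nowhere dense in it.
\item Every $G_\delta$ subset of $\Real$ is a union of at most $\dd$ compact
 sets, since it is empty or a continuous image of the irrationals.
\end{itemize}
For countable domains, only Baire's theorem is needed.

\section{A Normal Form for Real Time}
\label{sec.nf}

\subsection{Limit Clauses}
Let $\mathcal P$ be a set of $k\geqslant1$ unary predicate symbols. A {\em
literal\/} is $p$ or $\neg p$, for $p\in\mathcal P$. A {\em type\/} is a set
containing exactly one of $p$ and $\neg p$ for each $p\in\mathcal P$, and
$T$ is the set of types. A {\em forward clause\/} is a Boolean combination
of expressions $l$ and $\after l$, where $l$ is a literal. A {\em backward
clause\/} is the same with $\before$ in place of $\after$.

A {\em clausal problem\/} consists of finitely many such clauses and three
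classical sentences, $\Phi$, $\Phi_0$ and $\Phi_1$. It is read over $[0,1]$.
The sentence $\Phi$ is to hold at all moments, $\Phi_0$ at $0$, and $\Phi_1$
at $1$. Every individual is to satisfy the forward clauses at all $t<1$ and
the backward clauses at all $t>0$.

\subsection{Translation into the Normal Form}
Let $\varphi$ be a monodic sentence of length $n$. We identify $\Real$ with
$(0,1)$, which is defined within $[0,1]$ by
$\iota=(\ltrue\until\ltrue)\land(\ltrue\since\ltrue)$. Conjoin $\iota$ to
the right-hand argument of every temporal operator in $\varphi$, giving
$\varphi^\circ$, and let $\varphi'=\ltrue\until(\iota\land\varphi^\circ)$.
Then $\varphi$ is satisfiable over $\Real$ with domain $D$ exactly when
$\varphi'$ holds at $0$ in some model over $[0,1]$ with domain $D$.

Next, we rename. For each temporal subformula $\theta$ of $\varphi'$, with
arguments $\psi$ and $\chi$ and with no free variable other than $x$, put
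new symbols $p_\theta$, $a_\theta$ and $b_\theta$ into $\mathcal P$. A bar
over a formula indicates that each maximal temporal subformula $\theta$ has
been replaced by $p_\theta(x)$, or by $\exists x\,p_\theta(x)$ if $\theta$
is a sentence. The sentence $\Phi$ has the conjuncts
\[
\forall x\,(a_\theta(x)\Leftrightarrow\overline\psi), \qquad
\forall x\,(b_\theta(x)\Leftrightarrow\overline\chi),
\]
and $\Phi_0$ has the conjunct $\overline{\varphi'}$. If
$\theta=\psi\until\chi$, we add $\forall x\,\neg p_\theta(x)$ to $\Phi_1$
and, omitting subscripts, we add the clauses
\begin{eqnarray}
p & \Leftrightarrow & \after a\land(\after\neg b\imp\after p) \label{u1}\\
\before a\land(b\lor(a\land p)) & \imp & \before p \label{u2}\\
\before a\land\before\neg b\land\before p & \imp & b\lor(a\land p).
\label{u3}
\end{eqnarray}
If $\theta=\psi\since\chi$, we add the mirror images of these clauses and
put $\forall x\,\neg p_\theta(x)$ into $\Phi_0$.

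Finally, for each constant $\mathbf c$, we put a new symbol $e_{\mathbf c}$
into $\mathcal P$. We add $l\imp\after l$ and $l\imp\before l$ for both of
its literals $l$, and we add to $\Phi$ the conjuncts
\[
e_{\mathbf c}(\mathbf c), \qquad
\forall x\,\Big(e_{\mathbf c}(x)\imp
 \bigwedge_{p\in\mathcal P}(p(x)\Leftrightarrow p(\mathbf c))\Big).
\]
The result is the {\em clausal problem of\/} $\varphi$. It has $k=O(n)$.

\subsection{Properties of the Translation}
No sometime clauses are needed, because the endpoints and the Dedekind
completeness of $[0,1]$ take their place.

\begin{lemma}
\label{lem.until}
Let $p$, $a$ and $b$ be propositions interpreted over $[0,1]$. Then $p$ is
everywhere equivalent to $a\until b$ if, and only if, $p$ is false at $1$,
clause (\ref{u1}) holds at all $t<1$, and clauses (\ref{u2}) and (\ref{u3})
hold at all $t>0$.
\end{lemma}
\begin{proof}
The conditions hold for $a\until b$ by its definition. Conversely, assume
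that they hold for $p$.

Suppose that $p$ holds at $t$ but $a\until b$ does not. Then $t<1$, and
(\ref{u1}) gives $\after a$ at $t$. As $a\until b$ fails, we have
$\after\neg b$, and hence $\after p$. Let $s>t$ be greatest such that $a$,
$\neg b$ and $p$ hold throughout $(t,s)$. Now $b$ fails at $s$, so $a$ and
$p$ hold there by (\ref{u3}). Hence $a\until b$ fails at $s$. The argument
used at $t$ then applies at $s$, contradicting its maximality.

Suppose instead that $b$ holds at $s>t$ and $a$ holds throughout $(t,s)$. By
(\ref{u2}), $\before p$ holds at $s$. Let $v\in[t,s)$ be least such that $p$
holds throughout $(v,s)$. By (\ref{u1}), $p$ holds at $v$. If $v>t$, then
(\ref{u2}) gives $\before p$ at $v$, which is impossible. So $p$ holds
at~$t$.
\end{proof}

We now separate the classical and temporal parts of the problem. A set
$A\subseteq T$ is a {\em state\/} if the classical sentence
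\begin{equation}
\Phi\ \land\ \bigwedge_{\tau\in A}\exists x\,\tau(x)\ \land\
\forall x\bigvee_{\tau\in A}\tau(x) \label{test}
\end{equation}
is satisfiable, where $\tau(x)$ is the conjunction of the literals in
$\tau$. The state is {\em initial\/} if (\ref{test}) is satisfiable together
with $\Phi_0$, and {\em final\/} if it is satisfiable together with
$\Phi_1$. We call these three questions the {\em state tests}.

For a function $r$ from an interval to $T$, its {\em right limit set\/} at
$t$ is the set of literals that belong to $r(s)$ for moments $s>t$
arbitrarily close to $t$. Left limit sets are defined symmetrically. We
write $\Out(\tau,H)$ if the forward clauses hold when $l$ is read as
$l\in\tau$ and $\after l$ is read as `the complement of $l$ is not in $H$'.
We define $\In(H,\tau)$ in the same way from the backward clauses.

\begin{defn}[Runs and Histories]
A {\em run} on $[s,t]$ is a function $r:[s,t]\to T$ such that
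$\Out(r(v),H)$ holds for the right limit set $H$ at each $v<t$, and
$\In(H,r(v))$ holds for the left limit set $H$ at each $v>s$. If $q$ assigns
states to moments, a {\em $q$-run} is a run with $r(v)\in q(v)$ for all $v$.
We call $q$ a {\em $\kappa$-history} on $[s,t]$ if there is a family $R$ of
at most $\kappa$ $q$-runs on $[s,t]$ with $q(v)=\{r(v):r\in R\}$ for
all~$v$.
\end{defn}

Runs can be restricted to subintervals, and runs on adjacent intervals can
be joined if they agree at the common endpoint. In particular, if each type
in each $q(v)$ lies on some $q$-run on the whole interval, then every
$q$-run on a closed subinterval extends to the whole interval.

\begin{theorem}
\label{thm.nf}
A monodic sentence is $\kappa$-satisfiable if, and only if, its clausal
problem has a $\kappa$-history on $[0,1]$ that begins in an initial state
and ends in a final state.
\end{theorem}
\begin{proof}
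Given a model in which $\varphi'$ holds at $0$, interpret $p_\theta$,
$a_\theta$ and $b_\theta$ as the formulae they name, and $e_{\mathbf c}$ as
the singleton of the element named by $\mathbf c$. By
Lemma~\ref{lem.until}, the types of each individual form a run. The sets of
types realised at each moment form the required history.

Conversely, take such a history $q$, with family $R$. For each $t$, choose a
countable model $\mathfrak A_t$ of (\ref{test}) for $A=q(t)$, satisfying
$\Phi_0$ if $t=0$ and $\Phi_1$ if $t=1$. For each constant $\mathbf c$,
choose $r_{\mathbf c}\in R$ with $e_{\mathbf c}\in r_{\mathbf c}(0)$. The
truth value of $e_{\mathbf c}$ along a run is locally constant, and hence
constant. So, by $\Phi$, the type of $\mathbf c$ in $\mathfrak A_t$ is
$r_{\mathbf c}(t)$.

Let $D=R\times\Nat$, and let $\mathbf c$ name $(r_{\mathbf c},i_{\mathbf
c})$, for distinct numbers $i_{\mathbf c}$. For each $t$ there is a
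surjection $D\to\mathfrak A_t$ that respects the constants and sends each
$(r,i)$ to an element of type $r(t)$. Pull the predicates back along it. As
there is no equality, this preserves all classical formulae. By
Lemma~\ref{lem.until}, its mirror image and induction on subformulae, each
$p_\theta$ agrees with $\theta$. Hence $\varphi'$ holds at $0$.
\end{proof}

\section{Inference Rules}
\label{sec.rules}
The rules operate on finite summaries of histories, called links. These play
the part of the merged step clauses of~\cite{FDP01}, except that we derive
the transitions that are possible, rather than constraints on them.

\subsection{Links}
An {\em arrow\/} is a triple $(\alpha,H,\beta)$, where the {\em source\/}
$\alpha$ and the {\em target\/} $\beta$ are types and
$H\supseteq\alpha\cup\beta$ is a set of literals. The number $N$ of arrows
satisfies $2^k\leqslant N\leqslant2^{4k}$. The arrow of a run on $[s,t]$
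consists of its first value, the union of all its values, and its last
value. Consecutive arrows are multiplied by
\[
(\alpha,H,\beta)(\beta,H',\gamma)=(\alpha,H\cup H',\gamma).
\]
For sets of arrows, $XY$ is the set of all defined products. We write
$1_\tau=(\tau,\tau,\tau)$ and $1_A=\{1_\tau:\tau\in A\}$.

A {\em link\/} $M:A\to B$ is a set of arrows whose sources form the state
$A$ and whose targets form the state $B$. For a history $q$, let $q[s,t]$ be
the set of arrows of all $q$-runs on $[s,t]$. This is a link from $q(s)$ to
$q(t)$, and $q[s,t]=q[s,v]\,q[v,t]$ whenever $s\leqslant v\leqslant t$.

We also need infinite products. Take an infinite sequence of consecutive
arrows from $X$, beginning at $\alpha$. Let $H$ be the set of literals
occurring in at least one of them, and $H_\infty$ the set of those occurring
in infinitely many. The set $X^\omega$ consists of all arrows
$(\alpha,H\cup\beta,\beta)$ obtained in this way with
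$\In(H_\infty,\beta)$. Its mirror image, defined using $\Out$, is
$X^{-\omega}$. Ultimately periodic sequences suffice, so both can be
computed in time polynomial in $N$. Regrouping the factors gives
\begin{equation}
XX^\omega=X^\omega, \qquad (XY)^\omega=X(YX)^\omega, \qquad
(X^j)^\omega=X^\omega \quad(j\geqslant1). \label{regroup}
\end{equation}

\subsection{The Product and Limit Rules}
The product rule and the two limit rules are
\[
\frac{M:A\to B\qquad M':B\to C}{MM':A\to C}
\qquad
\frac{M:A\to A}{M^\omega1_B:A\to B}
\qquad
\frac{M:A\to A}{1_BM^{-\omega}:B\to A}\,.
\]
A limit rule may be applied only when its conclusion really is a link
between the states shown.

\subsection{The Loop Rule}
The remaining rule describes a stretch of time in which finitely many pieces
of history recur densely. A {\em point piece\/} is a set $1_A$, for a state
$A$, and stands for a single moment. An {\em interval piece\/} is a link,
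and stands for a proper closed interval. We regard the two kinds as
disjoint.

\begin{defn}[Schemes]
Let $\PC$ be a set of pieces. A {\em tile} is either a piece in $\PC$ or an
ordered pair of such pieces, called a {\em gap tile}. A {\em pattern} is a
pair $(\Theta,u)$, where $\Theta$ is a set of tiles and $u\in\Theta$ is a
point piece. We require either that $\Theta=\PC$, when the pattern is {\em
solid}, or that $\Theta$ contains a gap tile, when it is {\em porous}. A
{\em scheme} is a pair $(\PC,\Pi)$, where $\Pi$ is a set of patterns
including a solid one.
\end{defn}

A solid pattern describes the whole stretch, and a porous pattern describes
a Cantor set within it. The gap tiles list the pieces found at the two ends
of its gaps, and $u$ is the piece found at a typical point.

Given a set $X$ of arrows, the {\em $X$-arrows\/} of a tile $c\in\PC$ are
the members of $c$, and those of a gap tile $(c,d)$ are the members of
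$cXd$. An arrow $(\alpha,H',\beta)$ is {\em $H$-stable\/} if $H'\subseteq
H$, $\In(H,\alpha)$ and $\Out(\beta,H)$. We say that $\Theta$ {\em sustains
$H$ over\/} $X$ if
\begin{itemize}
\item every tile in $\Theta$ has an $H$-stable $X$-arrow, and
\item every literal in $H$ occurs in an $H$-stable $X$-arrow of some tile in
 $\Theta$.
\end{itemize}
This property is preserved when $X$ is enlarged.

\begin{defn}[Bridges]
Let $(\PC,\Pi)$ be a scheme, and let $K$ be the union of its pieces. The set
$\Br$ of {\em bridges} is the least set $X$ of arrows such that
\begin{description}
\item[\rm(B1)] $XKX\subseteq X$;
\item[\rm(B2)] $(XK)^\omega\subseteq X$ and $(KX)^{-\omega}\subseteq X$;
\item[\rm(B3)] if $(\Theta,u)\in\Pi$, $\Theta$ sustains $H$ over $X$,
 $\Out(\alpha,H)$ and $\In(H,\beta)$, then
 $(\alpha,H\cup\alpha\cup\beta,\beta)\in X$.
\end{description}
\end{defn}

Bridges are the ways in which one individual can travel from a piece to a
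later piece. Adding patterns creates more bridges. However, each pattern
also brings a continuum of moments, all of which must be populated by the
few individuals available. This is the purpose of the next definition.

\begin{defn}[Loops]
A scheme is a {\em $\sysB$-loop} if, for every $(\Theta,u)\in\Pi$ and every
$1_\tau\in u$, there is a set $H$ such that
\[
1_\tau\mbox{ is $H$-stable and $\Theta$ sustains $H$ over $\Br$.}
\]
It is a {\em $\sysD$-loop} if, for every $(\Theta,u)\in\Pi$ and every
$1_\tau\in u$, there is a set $H$ such that
\[
1_\tau\mbox{ is $H$-stable and }(\tau,H,\tau)\in\Br.
\]
\end{defn}

As with the loops of~\cite{FDP01}, the support is circular. Each pattern is
justified by bridges that are generated from the patterns themselves.

The {\em loop rule\/} has as its premises the interval pieces of a loop, of
which there may be none. Its conclusion is any link $M:A\to B$ with
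$M\subseteq\Br$, under the side conditions that
\begin{itemize}
\item every source of an arrow in $K$ is the target of a bridge with source
 in $A$, and
\item every target of an arrow in $K$ is the source of a bridge with target
 in $B$.
\end{itemize}
The calculus $\sysB$ consists of the product rule, the limit rules and the
loop rule for $\sysB$-loops. The calculus $\sysD$ uses $\sysD$-loops
instead.

\subsection{An Algorithm for Satisfiability}
\label{sec.alg}
To decide whether $\varphi$ has a model with a countable domain, proceed as
follows.
\begin{enumerate}
\item Construct the clausal problem of $\varphi$.
\item Use the state tests to find the states, and the initial and final
 states.
\item Apply the rules of $\sysB$ until no new link is derived.
\item Accept if some derived link leads from an initial state to a final
 state, and reject otherwise.
\end{enumerate}
For $\kappa$-satisfiability with $\dd\leqslant\kappa<\cc$, use $\sysD$ at
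step (3).

\section{Examples}
\label{sec.eg}

\subsection{Baire's Theorem as a Failed Side Condition}
Let $\mathcal P=\{P\}$, and take the clauses
\[
\neg P\imp\after\neg P, \qquad \neg P\imp\before\neg P, \qquad
\neg\after P.
\]
They say that each individual has $P$ on a closed nowhere dense set of
moments. Write $\pi=\{P\}$, $\nu=\{\neg P\}$, $H=\pi\cup\nu$ and
$A=\{\pi,\nu\}$, and assume that $A$ and $\{\nu\}$ are states.

Consider the scheme whose only piece is $1_A$ and whose only pattern is
solid. It proposes that at every moment some individual has $P$. The pattern
sustains $\nu$, so $(\pi,H,\pi)$ and $1_\nu$ are bridges by (B3). As $1_\pi$
is $H$-stable and $1_\nu$ is $\nu$-stable, the scheme is a $\sysD$-loop.
However, the pattern sustains nothing other than $\nu$, and $1_\pi$ is not
$\nu$-stable. So the scheme is not a $\sysB$-loop.

\subsection{A Porous Loop}
Keeping these clauses, take the two pieces $u=1_A$ and $u_0=1_{\{\nu\}}$,
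the solid pattern $(\{u,u_0\},u_0)$, and the porous pattern
$(\{u,(u,u)\},u)$. Both patterns sustain $\nu$, so $(\pi,H,\pi)$ is again a
bridge. It is an $H$-stable arrow of the gap tile, so the porous pattern
also sustains $H$. This scheme is therefore a $\sysB$-loop. It describes
countably many Cantor sets, with dense union, each of which is marked by an
individual.

\subsection{Sentences that Define Cardinals}
The cardinals in our results are forced on us by the logic. Let $\sigma$ be
$\Box^*\exists x\,P(x)$, and define
\begin{eqnarray*}
\sigma_1 & = & \sigma\land\forall x\,\Box^*\neg\after\neg\after\neg P(x),\\
\sigma_2 & = & \sigma\land\Box^*\neg\after\neg Q\land
 \forall x\,\Box^*(\neg P(x)\imp\after\neg P(x)\land\before\neg P(x))\\
 & & {}\land\forall x\,\Box^*(P(x)\land Q\imp
 \Box\neg P(x)\land\blacksquare\neg P(x)),\\
\sigma_3 & = & \sigma\land\forall x\,\Box^*(P(x)\imp\Box\neg P(x)).
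\end{eqnarray*}

\begin{proposition}
\label{prop.card}
The least domain sizes of models over $\Real$ of $\sigma_1$, $\sigma_2$ and
$\sigma_3$ are $\covM$, $\dd$ and $\cc$, respectively.
\end{proposition}
\begin{proof}
Associate with each individual the set of moments at which it has $P$. By
$\sigma$, these sets cover $\Real$. The sentence $\sigma_1$ says that they
are nowhere dense, and $\sigma_3$ says that each has at most one point. This
deals with those two sentences.

The sentence $\sigma_2$ says that $Q$ is dense, that the sets are closed,
and that any of them meeting $Q$ is a singleton. To satisfy it, let $Q$ be
the rationals, and use their singletons together with $\dd$ compact sets
whose union is the irrationals. Conversely, in any model, choose a countable
dense $Q_0\subseteq Q$. Then $\Real\setminus Q_0$ is homeomorphic to the
irrationals and is a union of at most $|D|$ closed subsets of $\Real$. Each
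of these is a countable union of compact sets, so $|D|\geqslant\dd$.
\end{proof}

In particular, $\sigma_1$ is $\aleph_1$-satisfiable under the continuum
hypothesis, but not under Martin's axiom with $\cc>\aleph_1$, which implies
$\covM=\cc$.

\section{Correctness}
\label{sec.correct}
We begin with some facts about perfect sets. For soundness, we realise a
loop by placing a Cantor set of every porous pattern in every interval. For
completeness, we read a loop off an arbitrary history, whose runs need not
be Borel or otherwise definable.

\subsection{Cells and Blocks}
The {\em gaps\/} of a compact set are the closures of the bounded components
of its complement. The {\em inner points\/} of a perfect set $F$ are its
points other than $\min F$, $\max F$ and the ends of its gaps. Gaps and
inner points are the {\em cells\/} of $F$. They partition $(\min F,\max F)$
and are densely ordered, with no first or last cell. All but countably many
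points of $F$ are inner. A labelling of the cells is {\em uniform\/} if
every label that is used occurs between any two cells.

\begin{lemma}
\label{lem.cells}
Suppose that a convex set of reals is partitioned into at least two compact
intervals, possibly single points, each carrying one of finitely many
labels. For any two of these intervals $Z<Z'$, those lying strictly between
them are the cells of a perfect set with ends $\max Z$ and $\min Z'$.
Further, $Z$ and $Z'$ can be chosen so that these cells are uniformly
labelled.
\end{lemma}
\begin{proof}
If $Z<Z'$ then $\max Z<\min Z'$, so a third interval lies between them. The
intervals are thus densely ordered, and deleting their interiors from
$[\max Z,\min Z']$ leaves a perfect set with the stated cells. For
uniformity, choose $Z$ and $Z'$ with as few labels between them as possible.
\end{proof}

A {\em block structure\/} on $[s,t]$ is a non-decreasing continuous
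surjection onto $[0,1]$ that sends only $s$ to $0$ and only $t$ to $1$. We
call the points $z\in[0,1]$ {\em positions}. The preimage of $z$ is its {\em
block}, written $[z^-,z^+]$. Only countably many blocks are proper
intervals, and any countable subset of $(0,1)$ is the set of positions of
the proper blocks in some block structure. The cells of a perfect set $F$
are the blocks at the positions in $(0,1)$ of a block structure on
$[\min F,\max F]$, namely a Cantor function for $F$.

Suppose that the positions in $(0,1)$ are coloured with pieces, and let
$G\subseteq[0,1]$ be perfect. The {\em tile\/} of an inner point of $G$ is
its colour, and the tile of a gap is the pair of colours of its ends. We say
that $G$ {\em displays\/} $\Theta$ if this labelling of its cells is uniform
and uses exactly the tiles in $\Theta$. The {\em span\/} of a cell with ends
$y\leqslant z$ is the interval $[y^-,z^+]$.

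\subsection{Soundness}
Let $\lambda=\aleph_0$ for the calculus $\sysB$, and $\lambda=\dd$ for
$\sysD$. A link $M:A\to B$ is {\em realised\/} if there is a
$\lambda$-history $q$ on some $[s,t]$, with $s<t$, such that $q(s)=A$,
$q(t)=B$ and $M\subseteq q[s,t]$.

\begin{lemma}
\label{lem.simple}
The product and limit rules lead from realised links to realised links.
\end{lemma}
\begin{proof}
For a product, concatenate the two histories. Every run in either covering
family extends across the other history.

For $M^\omega1_B:A\to B$, put copies of a history realising $M$ on intervals
$[t_i,t_{i+1}]$, where $t_i$ increases to $1$, and let $q(1)=B$. By joining
runs, every arrow of $M^\omega1_B$ is the arrow of a $q$-run on $[t_i,1]$,
for each $i$. These arrows have all of $A$ as sources and all of $B$ as
targets. So each run in the covering family of a copy extends forwards to
$1$, and it extends backwards across the earlier copies. These extensions,
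with one run for each type in $B$, form a covering family of size at most
$\lambda$. The other limit rule is symmetric.
\end{proof}

\begin{lemma}
\label{lem.loopsound}
If the premises of the loop rule are realised, then so is its conclusion.
\end{lemma}
\begin{proof}
Let the loop be $(\PC,\Pi)$, with conclusion $M:A\to B$, and fix a solid
pattern $(\PC,u_0)\in\Pi$.

\smallskip\noindent{\em The colouring.}
For each porous pattern $(\Theta,u)\in\Pi$ and each open interval in $(0,1)$
with rational ends, choose a Cantor set inside that interval. These
countably many sets can be chosen pairwise disjoint, since a finite union of
Cantor sets is closed and nowhere dense. Colour each such set $F$ as
follows.
\begin{itemize}
\item Divide its gaps into dense families, one for each gap tile of
 $\Theta$, and colour their ends accordingly.
\item Colour $\max F$ with $c$ and $\min F$ with $d$, where $(c,d)$ is a gap
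 tile of $\Theta$ fixed once for the pattern.
\item Give each piece in $\Theta$ its own countable dense set of inner
 points.
\item Colour the remaining inner points with $u$. These form the {\em
 bulk\/} of $F$.
\end{itemize}
The positions in $(0,1)$ outside all the Cantor sets are dense, by Baire's
theorem. Give each piece in $\PC$ its own countable dense set of these
positions. Colour the rest with $u_0$, and call them the bulk of $[0,1]$.
There are countably many bulks, each is a $G_\delta$ set with dense
complement, and only countably many positions lie in no bulk.

For every $(\Theta,u)\in\Pi$ and all positions $y<z$, some perfect set with
ends $y$ and $z$ displays $\Theta$. For a solid pattern, take $[y,z]$. For a
porous one, take $y$ and $z$ together with a two-way infinite sequence of
its Cantor sets, lying in disjoint intervals and converging to $y$ and $z$.
The new gaps between consecutive sets all have the tile $(c,d)$.

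Now take a block structure whose proper blocks are at the positions coloured
with interval pieces. Define $q$ on each proper block to be a history
realising its colour. At a position coloured $1_C$, let $q$ have the value
$C$. At the two ends, let it have the values $A$ and $B$.

\smallskip\noindent{\em Every bridge is available.}
Call an arrow {\em available\/} if, for all positions $y<z$, it is the arrow
of a run on $[y^+,z^-]$ whose values, except possibly at the ends, lie in
$q$. Let $X$ be the set of available arrows. Since every piece occurs
densely, $X$ satisfies (B1) and (B2). We simply choose one intermediate
position, or a monotone sequence of them converging to $z$ or to $y$, with
suitable colours, and join runs.

For (B3), suppose that a perfect set $G$ displays $\Theta$, that $\Theta$
sustains $H$ over $X$, and that $\Out(\alpha,H)$ and $\In(H,\beta)$. Every
$X$-arrow of the tile of a cell is the arrow of a $q$-run on the span of
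that cell. For each tile and each of its $H$-stable $X$-arrows, reserve a
countable dense family of cells with that tile, keeping these families
disjoint, and assign the arrow to them. Assign to every other cell any
$H$-stable $X$-arrow of its tile. Put corresponding runs on the spans, with
$\alpha$ at $(\min G)^+$ and $\beta$ at $(\max G)^-$.

Only literals from $H$ occur on the spans, and all of $H$ occurs between any
two of them. Hence the limit set is $H$ on the outer side of each end of
each span, and on the inner side of the two extreme moments. By stability,
we have a run with arrow $(\alpha,H\cup\alpha\cup\beta,\beta)$. As $G$ can
be given any ends $y<z$, this arrow is available. So $X$ satisfies (B3), and
$\Br\subseteq X$. We also note the following consequence of the freedom in
this construction.
\begin{quote}
$(*)$\quad If $u\in\Theta$ is a point piece and $1_\tau\in u$ is $H$-stable,
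the run can be given the value $\tau$ at all but countably many inner points
of $G$ coloured $u$.
\end{quote}

\noindent{\em Covering.}
Every arrow of $M$ is a bridge, and so is the arrow of a $q$-run on the
whole interval. These runs cover $A$ and $B$. By the side conditions of the
rule, each run in the covering family of a block extends to the whole
interval. So every type in every $q(t)$ lies on a $q$-run on the whole
interval, and any $q$-run on a closed subinterval can be extended. Moreover,
the blocks at any countable set of positions are covered by $\lambda$ runs.

It remains to cover each bulk by $\lambda$ runs. Take the bulk of $G$, where
$G$ is $[0,1]$ or one of the Cantor sets. Let $(\Theta,u)$ be its pattern,
let $1_\tau\in u$, and take $H$ from the definition of a loop.

In a $\sysB$-loop, $\Theta$ sustains $H$. Apply $(*)$ with
$\alpha=\beta=\tau$. Restrict the resulting run to countably many closed
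intervals that exhaust the interior of its domain, and extend each
restriction to a $q$-run on the whole interval. These runs cover $\tau$ at
all but countably many points of the bulk, and the exceptions can be covered
individually.

In a $\sysD$-loop, write the bulk as a union of at most $\dd$ compact sets
$Z$. Each is nowhere dense. Put $\tau$ at every point of $Z$, and a run with
the available arrow $(\tau,H,\tau)$ on every gap of $Z$. If $Z$ accumulates
at one of its points from one side, then so do its gaps, and the limit set
on that side is $H$. As $1_\tau$ is $H$-stable, we have a $q$-run, which we
extend. This uses at most $\dd$ runs.

In either case, $q$ is a $\lambda$-history realising $M$.
\end{proof}

\subsection{Completeness}
\label{sec.complete}
Assume that $\kappa<\covM$ if the calculus is $\sysB$, and that $\kappa<\cc$
if it is $\sysD$. Fix a $\kappa$-history $q$, with covering family $R$. The
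{\em piece\/} of a proper interval $[v,w]$ is the interval piece $q[v,w]$,
and the piece of a single moment $v$ is the point piece $1_{q(v)}$.

\begin{lemma}
\label{lem.loopcomplete}
Let $F$ be a perfect set of moments, with ends $s<t$, whose cells are
uniformly labelled by their pieces. Then $q[s,t]$ follows by the loop rule
from the pieces of the gaps of $F$.
\end{lemma}
\begin{proof}
Let $\PC$ be the set of pieces of cells. Regard the cells as the blocks of a
block structure on $[s,t]$, and colour each position in $(0,1)$ with the
piece of its block. Every colour is dense, and only countably many positions
are coloured with interval pieces.

\smallskip\noindent{\em The scheme.}
Let $G\subseteq[0,1]$ be perfect. In the case of $\sysB$, call a subset of
$G$ {\em large\/} if it is not a union of $\kappa$ sets nowhere dense in
$G$. In the case of $\sysD$, call it large if it has more than $\kappa$
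points. In both cases, the sets that are not large form an ideal. This ideal
contains the countable subsets but, by \S\ref{sec.card}, it does not
contain $G$.

Let $\Pi$ consist of the pairs $(\Theta,u)$, with $u$ a point piece, such
that some perfect set $G$ displays $\Theta$ and has a large set of inner
points coloured $u$. These are patterns, because a perfect set without gaps
is an interval, and so displays $\PC$. Since there are finitely many
colours, whenever a perfect set displays $\Theta$ there is some $u$ with
$(\Theta,u)\in\Pi$. Taking $G=[0,1]$ shows that $(\PC,\Pi)$ is a scheme.

\smallskip\noindent{\em Every run follows bridges.}
Let $r$ be any $q$-run on $[s,t]$. For positions $y<z$, write $r(y,z)$ for
its arrow on $[y^+,z^-]$. We claim that $r(y,z)\in\Br$.

Put $y\approx z$ if $r(y',z')\in\Br$ for all $y'<z'$ in the closed interval
between $y$ and $z$. The arrow of $r$ on the block at any position in
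$(0,1)$ belongs to $K$. So, by (B1), $\approx$ is an equivalence relation
with convex classes. If $y_0<y_1<\cdots$ lie in one class and converge to
$z$, then $r(y_0,z)\in(\Br\,K)^\omega\subseteq\Br$. This and its mirror
image show that the classes are closed.

Suppose that there is more than one class. Label each class containing
neither $0$ nor $1$ with its tile and with the arrow of $r$ on its span,
where tiles and spans are defined as for cells. That arrow is a $\Br$-arrow
of the tile. Lemma~\ref{lem.cells} gives a perfect set $G$ whose cells are
classes and are uniformly labelled. Let $\Theta$ be the set of their tiles,
and $H$ the set of literals in their arrows.

By uniformity, the limit set of $r$ is $H$ on the outer side of each end of
each span. Since $r$ is a run, all these arrows are $H$-stable. Hence
$\Theta$ sustains $H$ over $\Br$. Also, $G$ displays $\Theta$, so $\Theta$
belongs to a pattern in $\Pi$. For any two cells $Z<Z'$ of $G$, (B3) now
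gives $r(\max Z,\min Z')\in\Br$. By (B1), we get $r(y,z)\in\Br$ for all
$y\in Z$ and $z\in Z'$. Thus all the cells of $G$ lie in a single class.
This contradiction proves the claim.

It follows that $q[s,t]\subseteq\Br$. The side conditions of the rule also
follow, since each source or target of an arrow in $K$ is the value of some
$r\in R$ at an end of a block $[z^-,z^+]$, and $r(0,z)$ and $r(z,1)$ are
bridges.

\smallskip\noindent{\em The scheme is a loop.}
Let $G$ witness that $(\Theta,u)\in\Pi$, and let $1_\tau\in u$. For $r\in
R$, let $Y_r$ be the set of inner points of $G$ coloured $u$ at which $r$
has the value $\tau$. The union of these at most $\kappa$ sets is large.

In the case of $\sysB$, some $Y_r$ is therefore somewhere dense in $G$. So
there are two cells of $G$ between which the points of $Y_r$ are dense among
the cells. Label the cells in this range with their tiles and with the
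arrows of $r$ on their spans. By the claim, each arrow is a $\Br$-arrow of
its tile. Pass to a uniformly labelled subrange, using
Lemma~\ref{lem.cells}. It still contains every tile of $\Theta$, and it
contains the label $(u,1_\tau)$. As above, all its arrows are $H$-stable,
where $H$ is the set of their literals. So $1_\tau$ is $H$-stable and
$\Theta$ sustains $H$ over $\Br$.

In the case of $\sysD$, some $Y_r$ is uncountable. Choose an uncountable
$Y\subseteq Y_r$ on which $r$ has a constant left limit set $H$ and a
constant right limit set $H'$. Some $z\in Y$ is a limit of $Y$ from both
sides. The points of $Y$ on its left show that $\tau\cup H'\subseteq H$, and
those on its right show that $H\subseteq H'$. So $1_\tau$ is $H$-stable. For
$y\in Y$ sufficiently close to $z$ on the left, $r(y,z)=(\tau,H,\tau)$, and
this is a bridge by the claim.
\end{proof}

To assemble a derivation, we count nested uses of the limit and loop rules.
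Let $\Delta_0=\emptyset$. Let $\Delta_{m+1}$ be the closure, under the
product rule, of $\Delta_m$ together with the conclusions of all limit and
loop inferences whose premises are in $\Delta_m$. Call a closed interval
{\em $m$-easy\/} if $q[v,w]\in\Delta_m$ for all $v<w$ in it.

By Ramsey's theorem, any increasing sequence of moments converging to $t$
has a subsequence $t_0<t_1<\cdots$ for which all the links $q[t_i,t_j]$,
with $i<j$, equal a single link $f$. We call this a {\em Ramsey sequence\/}
for $t$. The states $q(t_i)$ are then all equal and $ff=f$. By cutting and
joining runs, we also have
\begin{equation}
q[t_i,t]=f^\omega1_{q(t)}. \label{ramsey}
\end{equation}

\begin{lemma}
\label{lem.ends}
If every closed subinterval of $(s,t)$ is $m$-easy, then $[s,t]$ is
$(m+1)$-easy.
\end{lemma}
\begin{proof}
For $s<v<t$, take a Ramsey sequence for $t$ in $(v,t)$. By (\ref{ramsey})
and a limit rule, $q[v,t]=q[v,t_0]\,q[t_0,t]\in\Delta_{m+1}$. Symmetrically,
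$q[s,v]\in\Delta_{m+1}$, and $q[s,t]$ is the product of these two links.
\end{proof}

\begin{lemma}
\label{lem.progress}
Every closed interval that is not $m$-easy has a subinterval that is
$(m+1)$-easy but not $m$-easy.
\end{lemma}
\begin{proof}
Suppose that $I$ is not $m$-easy, but that all its $(m+1)$-easy subintervals
are $m$-easy. Relate two moments of $I$ if the closed interval between them
is $m$-easy. By the product rule, this is an equivalence relation with
convex classes. By Lemma~\ref{lem.ends} and our assumption, the classes are
closed. There are at least two of them.

Label the classes with their pieces. All the interval pieces are in
$\Delta_m$. Lemma~\ref{lem.cells} gives a perfect set whose cells are
uniformly labelled classes. For any two of its cells $Z<Z'$, the cells
between them are again the uniformly labelled cells of a perfect set. So
$q[\max Z,\min Z']\in\Delta_{m+1}$, by Lemma~\ref{lem.loopcomplete}.
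Multiplying by links within $Z$ and $Z'$, we see that every interval with
its ends in these cells is $(m+1)$-easy, and hence $m$-easy. This
contradicts the fact that the cells are different classes.
\end{proof}

\begin{theorem}[Soundness and Completeness]
\label{thm.main}
Let $\varphi$ be a monodic sentence.
\begin{enumerate}
\item If $\aleph_0\leqslant\kappa<\covM$, then $\varphi$ is
 $\kappa$-satisfiable if, and only if, $\sysB$ derives a link from an
 initial state to a final state.
\item If $\dd\leqslant\kappa<\cc$, the same is true with $\sysD$ in place of
 $\sysB$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem.simple} and~\ref{lem.loopsound}, every derived link is
realised by a $\lambda$-history. As $\lambda\leqslant\kappa$, a link of the
stated kind gives a model by Theorem~\ref{thm.nf}.

Conversely, let $q$ be the history given by Theorem~\ref{thm.nf}. There are
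finitely many links, so $\Delta_m=\Delta_{m+1}$ for some $m$. By
Lemma~\ref{lem.progress}, $[0,1]$ is $m$-easy. Hence $q[0,1]$ is derivable.
\end{proof}

Together with the sentence $\sigma_1$ of Proposition~\ref{prop.card}, this
gives an exact L\"owenheim--Skolem theorem.

\begin{corollary}
Every $\kappa$-satisfiable monodic sentence has a model over $\Real$ with a
countable domain if, and only if, $\kappa<\covM$.
\end{corollary}

\subsection{Termination}
There are finitely many links and schemes, and all side conditions can be
checked effectively once the states are known. So the algorithm of
\S\ref{sec.alg} terminates whenever the state tests are decidable. Even when
they are not, we have the following.

\begin{theorem}
\label{thm.re}
For $\kappa$ in either range of Theorem~\ref{thm.main}, the monodic
sentences valid in all models over $\Real$ with $|D|\leqslant\kappa$ are
recursively enumerable.
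\end{theorem}
\begin{proof}
Given a sentence, run the algorithm repeatedly on its negation. In round
$i$, treat each state test as successful unless it has a classical
refutation of length at most $i$. Acceptance is monotone in the set of
successful tests, so a rejection in any round is correct. There are finitely
many tests, so from some round onwards all their answers are correct. Thus
some round rejects exactly when the sentence is valid.
\end{proof}

\section{Complexity}
\label{sec.complex}
We bound the size of a single inference, then the depth of a derivation, and
finally the space needed by the whole method. The arguments apply to both
calculi.

\subsection{The Size of Loops}
\begin{lemma}
\label{lem.small}
Every loop inference can be replaced by one with the same conclusion, no new
premises, at most $N+1$ patterns and $O(N^3)$ pieces.
\end{lemma}
\begin{proof}
Generate $\Br$ in stages, and fix for each bridge one application of
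(B1)--(B3) that produces it from earlier stages. Keep the at most $N$
patterns used in these applications, and one solid pattern.

Each kept pattern $(\Theta,u)$ is required to sustain a set in at most $N$
of the fixed applications, and in at most $N$ instances of the loop
condition. For each such requirement, and each literal in the set concerned,
mark one tile whose stable arrow supplies that literal. Also mark $u$, and
one gap tile if there is any. This marks $O(N^2)$ tiles in each pattern.

Keep the pieces occurring in marked tiles and, for each arrow in $K$, one
piece containing it. Restrict the porous patterns to their marked tiles, and
the solid patterns to the kept pieces. The set $K$ is unchanged. Each
requirement is still met, since its suppliers remain and fewer tiles need a
stable arrow. By induction on the stages, every old bridge is a bridge of
the new scheme. So the loop condition and the side conditions still hold.
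\end{proof}

\subsection{The Depth of Derivations}
Represent a set $X$ of arrows by the binary relation, on pairs consisting of
a type and a set of literals, that relates $(\alpha,H')$ to
$(\beta,H'\cup H)$ whenever $(\alpha,H,\beta)\in X$. This representation is
injective and preserves products. There are $\ell=2^{3k}$ such pairs.

In the monoid of all relations on these pairs, write $f\preceq e$ if $f=aeb$
for some $a$ and $b$. The {\em rank\/} of an idempotent $e$ is the greatest
number of terms in a strictly descending chain of idempotents ending in $e$.
We use two known facts.
\begin{itemize}
\item In the monoid of relations on $\ell$ points, a strictly descending
 chain of idempotents has at most $L=(\ell^2+\ell+2)/2$
 terms~\cite{Jec21}.
\item In a finite monoid, if $e$ is idempotent, $g=ege$ and $e\preceq g$,
 then $g$ lies in a group with identity $e$~\cite{Pin86}. So some positive
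 power of $g$ equals $e$.
\end{itemize}

\begin{lemma}
\label{lem.rank}
Let $e$ and $f=aeb$ be idempotent sets of arrows, and suppose that the rank
of $f$ is at most that of $e$. Then $ebf^\omega=e^\omega$.
\end{lemma}
\begin{proof}
We have $f\preceq e$, and the assumption on ranks forces $e\preceq f$. Put
$g=ebae$. Then $f=ff=agb$, so $e\preceq g$, and some power of $g$ equals
$e$. By (\ref{regroup}),
\[
ebf^\omega=eba(eba)^\omega=(eba)^\omega=(e\cdot eba)^\omega
=eg^\omega=ee^\omega=e^\omega.
\]
\end{proof}

\begin{lemma}
\label{lem.depth}
For the history $q$ of \S\ref{sec.complete}, every closed interval is
$2L$-easy.
\end{lemma}
\begin{proof}
A {\em cycle\/} is a proper interval $[v,w]$ such that $q(v)=q(w)$ and
$q[v,w]$ is idempotent. Its rank is that of $q[v,w]$. We show, by induction
on $h$, that an interval $I$ containing no cycle of rank greater than $h$ is
$2h$-easy. By Ramsey's theorem every proper interval contains a cycle, so
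the case $h=0$ is trivial. Let $h\geqslant1$ and $m=2h-2$. Call a cycle
$[v,w]\subseteq I$ a {\em seed\/} if it has rank $h$ and
$q[v,w]\in\Delta_{m+1}$.

\smallskip\noindent{\em Intervals without seeds.}
A closed subinterval of $I$ containing no seed is $m$-easy. Otherwise, by
Lemma~\ref{lem.progress}, it has a subinterval that is $(m+1)$-easy but not
$m$-easy. By the induction hypothesis, this contains a cycle of rank $h$,
which is a seed. Lemma~\ref{lem.ends} now gives, for $s<t$ in $I$,
\begin{equation}
\mbox{if $(s,t)$ contains no seed, then }q[s,t]\in\Delta_{m+1}.
\label{noseed}
\end{equation}

\noindent{\em Seeds near a moment.}
Let $t\in I$ be other than its left end, and take a Ramsey sequence for $t$
in $I$, with link $f$. The rank of $f$ is at most $h$. Let
$[v,w]\subseteq[t_0,t)$ be a seed, with $e=q[v,w]$, and choose
$t_j\geqslant w$. Then $f=aeb$, where $a=q[t_0,v]$ and $b=q[w,t_j]$. By
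(\ref{ramsey}) and Lemma~\ref{lem.rank},
\begin{equation}
q[v,t]=ebf^\omega1_{q(t)}=e^\omega1_{q(t)}\in\Delta_{m+2}. \label{seed}
\end{equation}
Symmetrically, for any $s'\in I$, we have $q[s',w]\in\Delta_{m+2}$ for all
seeds $[v,w]$ lying sufficiently close to $s'$ on its right.

\smallskip\noindent{\em Neighbourhoods.}
We show that $q[s,t]\in\Delta_{m+2}$ for all $s\in[t_0,t)$. By
(\ref{noseed}), we may assume that $(s,t)$ contains seeds. Let $s'$ be the
infimum of their right ends, so that $(s,s')$ contains no seed.

If one of these seeds $[v,w]$ has $v\leqslant s'$, then
$q[s,t]=q[s,v]\,q[v,t]$, and we apply (\ref{noseed}) and (\ref{seed}).
Otherwise, there are seeds $[v,w]$ arbitrarily close to $s'$ on its right.
Choose one in $(s',t)$ with $q[s',w]\in\Delta_{m+2}$. By (\ref{seed}) and
(\ref{regroup}), $q[v,t]=q[v,w]\,q[v,t]$, and so
\[
q[s',t]=q[s',v]\,q[v,w]\,q[v,t]=q[s',w]\,q[v,t].
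\]
Since $q(v)=q(w)$, the product rule applies, and this link is in
$\Delta_{m+2}$. If $s<s'$, we multiply it on the left by $q[s,s']$, using
(\ref{noseed}).

\smallskip\noindent{\em Conclusion.}
By this and its mirror image, the link between any moment of $I$ and any
other sufficiently close moment of $I$ is in $\Delta_{m+2}$. Given $s<t$ in
$I$, consider the set of $v\in(s,t]$ with $q[s,v]\in\Delta_{m+2}$. It is
non-empty. By the product rule it contains its supremum, and that supremum
is $t$. Hence $I$ is $(m+2)$-easy.
\end{proof}

\subsection{Complexity of the Method}
\begin{theorem}
\label{thm.space}
For $\kappa$ in either range of Theorem~\ref{thm.main}, the
$\kappa$-satisfiability of a monodic sentence of length $n$ can be decided
in space $2^{O(n)}$, using an oracle for the state tests.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm.main} and Lemma~\ref{lem.depth}, it suffices to search
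$\Delta_{2L}$ for a link from an initial state to a final state. We test
membership of $\Delta_{m+1}$ recursively.

Call a link {\em basic\/} if it is in $\Delta_m$, or follows from $\Delta_m$
by one limit or loop inference. By Lemma~\ref{lem.small}, we can test this
by enumerating inferences of size polynomial in $N$, with recursive calls
for their premises. A link is in $\Delta_{m+1}$ exactly when it is a product
of basic links. This is a reachability question in a graph whose vertices
are the at most $2^N$ links, and Savitch's algorithm answers it in space
polynomial in $N$, apart from the recursive calls. There are $2L$ levels of
recursion, and both $L$ and $N$ are $2^{O(n)}$.
\end{proof}

We finish with the standard fragments. In the {\em monadic\/} fragment, all
predicates have arity at most one, and the {\em one-variable\/} fragment is
the part of it that uses a single variable. We take the {\em two-variable\/}
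fragment to have no constants and predicates of arity at most two. In the
{\em guarded\/} fragment, quantifiers are guarded by atoms in the usual way.

\begin{corollary}
Over $\Real$ with countable domains, satisfiability is {\sc
ExpSpace}-complete for the one-variable, monadic and two-variable monodic
fragments, and is decidable for the guarded monodic fragment. The same holds
for $\kappa$-satisfiability throughout both ranges of
Theorem~\ref{thm.main}.
\end{corollary}
\begin{proof}
The state tests lie in the corresponding classical fragment. In the guarded
case, we supply the trivial guard $x=x$ where necessary, and the tests are
decidable by~\cite{Gra99}.

A satisfiable monadic test has a model of size $2^{O(n)}$, obtained by
identifying elements that satisfy the same predicates. A two-variable test
has a Scott normal form with $O(n)$ predicates and $2^{O(n)}$ existential
conjuncts. The construction of~\cite{GKV97} gives a model whose size is
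polynomial in the numbers of these conjuncts and of atomic one-variable
types, and so is again $2^{O(n)}$. In both cases we can search for a model
in exponential space, and Theorem~\ref{thm.space} gives the upper bound.

Satisfiability of one-variable sentences over $(\Nat,<)$ is {\sc
ExpSpace}-hard~\cite{HKK03}, and countable domains suffice there by the
L\"owenheim--Skolem theorem. With a new proposition $\tick$, the sentence
\[
\tick\land\blacksquare\neg\tick\land(\neg\tick\until\tick)\land
\Box\big((\neg\tick\until\tick)\land(\neg\tick\since\tick)\big)
\]
says over $\Real$ that the ticks start now, are unbounded and have no
accumulation point. They therefore have order type $\omega$. Relativising
the temporal operators to the ticks gives the lower bound for every infinite
$\kappa$.
\end{proof}

\section{Related Work}
\label{sec.related}

\subsection{Temporal Resolution}
From Fisher, Dixon and Peim~\cite{FDP01} we take the use of renaming to
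obtain local clauses. Our links resemble their merged clauses, and our loop
rule resembles their treatment of infinite behaviour by a single rule about finite,
self-supporting loops. Degtyarev, Fisher and Konev~\cite{DFK06} extended
that method to the monodic fragment over the natural numbers. Both calculi
depend on there being a next moment, and both derive refutations. Ours
derives realisable links, and its loops describe perfect sets rather than
infinite sequences of steps.

\subsection{Monodic Fragments}
States, runs and histories are versions of the state candidates, runs and
quasimodels of Hodkinson, Wolter and Zakharyaschev~\cite{HWZ00}, and
Theorem~\ref{thm.nf} follows their construction. Links are similar to the
mosaics used by Reynolds~\cite{Rey97} and Hodkinson~\cite{Hod06}. The latter
paper is the closest to ours. It proves {\sc 2ExpTime}-completeness for
monodic guarded and packed fragments, with equality, over various linear
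flows, and over the reals with finite domains. With finitely many runs, one
can pass to an interval on which all of them behave uniformly. With
countably many this is impossible in general, and our patterns and loop
conditions replace that step.

The {\sc ExpSpace} bounds over the natural numbers, and lower bounds for
other flows, are in~\cite{HKK03}. Wolter and Zakharyaschev~\cite{WZ02}
axiomatised the monodic fragment over the natural numbers, which gives the
counterpart of Theorem~\ref{thm.re} for that flow.

\subsection{Decision Methods for the Real Line}
The argument that collapses well-behaved intervals and then examines a
uniform part of the quotient goes back to L\"auchli and Leonard~\cite{LL66}.
It was developed by Shelah~\cite{She75}, and applied to temporal logic over
the reals by Burgess and Gurevich~\cite{BG85}. Reynolds~\cite{Rey10} proved
that the propositional logic is {\sc PSpace}-complete. Describing runs by
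their limit sets is familiar from automata on linear
orders~\cite{BC07,Rab12}. Our depth bound uses Green's relations in the
manner of~\cite{CCP11}, together with Jecker's theorem~\cite{Jec21}.

The monadic second-order theory of the reals is undecidable~\cite{She75},
but Manthe~\cite{Man24} has shown that its restriction to Borel sets is
decidable. His proof uses Baire category and densely placed families of
Cantor sets, and the colouring in Lemma~\ref{lem.loopsound} resembles his
uniform sums. His theorem does not apply directly to our problem, since a
model with a countable domain involves infinitely many sets of moments, none
of which need be Borel.

\section{Summary}
\label{sec.summary}
We have answered the question of Hodkinson, Wolter and Zakharyaschev about
countable domains over real time. Monodic satisfiability reduces, in
exponential space, to classical satisfiability, and the entire effect of
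countability is expressed by one finite side condition on loops. The same
calculus is complete for all domain bounds below $\covM$, and a change of
side condition gives a complete calculus for bounds $\kappa$ with
$\dd\leqslant\kappa<\cc$. If $\covM=\dd$, these results cover every infinite
cardinal below the continuum.

\subsection{Future Work}
It is consistent with ZFC that $\covM<\dd$~\cite{Bla10}. For $\kappa$ with
$\covM\leqslant\kappa<\dd$, the sentence $\sigma_1$ is $\kappa$-satisfiable
and $\sigma_2$ is not, so neither of our calculi describes the logic. We do
not know whether it is decidable. It would also be useful to have a
Hilbert-style axiomatisation for countable domains, and a goal-directed
search for loops comparable to those available in discrete time.

\begin{thebibliography}{HWZ00}

\bibitem[BC07]{BC07}
V.~Bruy\`ere and O.~Carton.
Automata on linear orderings.
{\em Journal of Computer and System Sciences}, 73:1--24, 2007.

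\bibitem[BG85]{BG85}
J.~P. Burgess and Y.~Gurevich.
The decision problem for linear temporal logic.
{\em Notre Dame Journal of Formal Logic}, 26:115--128, 1985.

\bibitem[Bla10]{Bla10}
A.~Blass.
Combinatorial cardinal characteristics of the continuum.
In {\em Handbook of Set Theory}, pages 395--489. Springer, 2010.

\bibitem[CCP11]{CCP11}
O.~Carton, T.~Colcombet and G.~Puppis.
Regular languages of words over countable linear orderings.
In {\em Proceedings of ICALP}, 2011.

\bibitem[DFK06]{DFK06}
A.~Degtyarev, M.~Fisher and B.~Konev.
Monodic temporal resolution.
{\em ACM Transactions on Computational Logic}, 7:108--150, 2006.

\bibitem[FDP01]{FDP01}
M.~Fisher, C.~Dixon and M.~Peim.
Clausal temporal resolution.
{\em ACM Transactions on Computational Logic}, 2:12--56, 2001.
Preprint, 1999.

\bibitem[GKV97]{GKV97}
E.~Gr\"adel, P.~G. Kolaitis and M.~Y. Vardi.
On the decision problem for two-variable first-order logic.
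{\em Bulletin of Symbolic Logic}, 3:53--69, 1997.

\bibitem[Gr\"a99]{Gra99}
E.~Gr\"adel.
On the restraining power of guards.
{\em Journal of Symbolic Logic}, 64:1719--1742, 1999.

\bibitem[HKK$^+$03]{HKK03}
I.~Hodkinson, R.~Kontchakov, A.~Kurucz, F.~Wolter and M.~Zakharyaschev.
On the computational complexity of decidable fragments of first-order linear
temporal logics.
In {\em Proceedings of TIME-ICTL}, pages 91--98, 2003.

\bibitem[Hod06]{Hod06}
I.~Hodkinson.
Complexity of monodic guarded fragments over linear and real time.
{\em Annals of Pure and Applied Logic}, 138:94--125, 2006.

\bibitem[HWZ00]{HWZ00}
I.~Hodkinson, F.~Wolter and M.~Zakharyaschev.
Decidable fragments of first-order temporal logics.
{\em Annals of Pure and Applied Logic}, 106:85--134, 2000.

\bibitem[Jec21]{Jec21}
I.~Jecker.
A Ramsey theorem for finite monoids.
In {\em Proceedings of STACS}, 2021. arXiv:2101.05895.

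\bibitem[LL66]{LL66}
H.~L\"auchli and J.~Leonard.
On the elementary theory of linear order.
{\em Fundamenta Mathematicae}, 59:109--116, 1966.

\bibitem[Man24]{Man24}
S.~Manthe.
The Borel monadic theory of order is decidable.
arXiv:2410.00887, 2024.

\bibitem[Pin86]{Pin86}
J.-\'E. Pin.
{\em Varieties of Formal Languages}. Plenum, 1986.

\bibitem[Rab12]{Rab12}
A.~Rabinovich.
Temporal logics over linear time domains are in PSPACE.
{\em Information and Computation}, 210:40--67, 2012.

\bibitem[Rey97]{Rey97}
M.~Reynolds.
A decidable temporal logic of parallelism.
{\em Notre Dame Journal of Formal Logic}, 38:419--436, 1997.

\bibitem[Rey10]{Rey10}
M.~Reynolds.
The complexity of temporal logic over the reals.
{\em Annals of Pure and Applied Logic}, 161:1063--1096, 2010.

\bibitem[She75]{She75}
S.~Shelah.
The monadic theory of order.
{\em Annals of Mathematics}, 102:379--419, 1975.

\bibitem[WZ02]{WZ02}
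F.~Wolter and M.~Zakharyaschev.
Axiomatizing the monodic fragment of first-order temporal logic.
{\em Annals of Pure and Applied Logic}, 118:133--145, 2002.

\end{thebibliography}
\end{document}
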